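# A short proof that Krivine's $p$ cannot be made unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odell and Schlumprecht constructed a 1-unconditional basis such that every finite 1-unconditional basic sequence is block finitely represented in each of its block bases. We give a short, self-contained proof of this theorem. The norm is a small modification of Schlumprecht's, and the argument rests on four elementary inequalities. We also shorten their proof that there is a space none of whose spreading models contains $c_0$ or $\ell_p$.

---

Krivine's theorem [K], as developed by Rosenthal [R] and Lemberg [L], has the following form.

**Theorem 0.1.** *For every basic sequence there is $p\in[1,\infty]$ such that $\ell_p$ (read $c_0$ for $p=\infty$) is block finitely represented in it.*

Rosenthal [R] showed that the set of these $p$ can be stabilized.

**Theorem 0.2.** *Every basic sequence has a block basis all of whose block bases have the same set of such $p$.*

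This led him to ask the following.

**Problem 0.3.** *Must the stable set be a single point?*

Odell and Schlumprecht [OS1] showed that it can be all of $[1,\infty]$. Indeed, every finite 1-unconditional basic sequence can occur, almost isometrically, in every block basis. A simpler proof of this result, Theorem 2.1 below, is our main purpose.

The proof in [OS1] uses a norm with two layers, Krivine's theorem, estimates for $\ell_p$-averages, and an induction which computes almost exactly the norm of certain sums of sums of $\ell_1$-averages. A conditional version, with three layers, appears in [OS2]. Argyros and Motakis [AM] obtained the theorem again, for a space with several further properties. Their space is defined through Schreier families of higher order. Its analysis uses special convex combinations, an auxiliary space and a basic inequality. None of these tools is needed here.

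Several ideas in §2 are borrowed. The reduction to interleaved copies of $\ell_1^n$ living at different scales is from [OS1]. The constraint in our norm is a plain form of the "increasing weights" of [AM], which we impose on Schlumprecht's norm [S]. The number $\alpha$ in Step 1 is a version of the $\alpha$-index of [ABM]. Steps 2 and 3 are the blocking argument of James [J] and the rapidly increasing sequences of [S] and [GM]. The saving comes from the choice of norm, and from never computing the norms of the special vectors. We show only that one tail norm can be made small, and the pigeonhole principle then finds the scale at which the vectors are normed.

The paper [OS1] also answered a second question in the negative.

**Problem 0.4.** *Does every infinite dimensional Banach space admit $c_0$ or some $\ell_p$, $1\le p<\infty$, as a spreading model?*

We treat this in §1, keeping the space and the underlying idea of [OS1] and condensing the proof. Section 2 does not depend on §1.

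Scalars are real, and unexplained terms are as in [LT]. The unit vector basis of $c_{00}$ is $(e_i)$. We write $Ex$ for the restriction of $x$ to $E\subseteq\mathbb N$, and $x<y$ if $\max\operatorname{supp}x<\min\operatorname{supp}y$. Sequences $(x_i)$ and $(z_i)$ are *$C$-equivalent* if $C^{-1}\|\sum b_ix_i\|\le\|\sum b_iz_i\|\le C\|\sum b_ix_i\|$ for all scalars $b_i$. A sequence is *block finitely represented* in $(y_i)$ if, for every $\varepsilon>0$, each of its finite initial segments is $(1+\varepsilon)$-equivalent to a block basis of $(y_i)$.

A *$k$-family* is a collection of at most $k$ pairwise disjoint, nonempty, finite intervals of $\mathbb N$. If $\mathcal E$ is a $k$-family and $x_1<\dots<x_n$, then at most $n+k$ pairs $(i,E)$ satisfy $Ex_i\neq0$. Indeed, when these pairs are read from left to right, each step advances $i$ or $E$. So every 1-unconditional norm satisfies
$$\sum_{E\in\mathcal E}\|E(x_1+\dots+x_n)\|\le(n+k)\max_i\|x_i\|.\tag{0.1}$$

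## §1. A space whose spreading models contain neither $c_0$ nor $\ell_p$

Recall that $(x_i)$ has *spreading model* $(u_i)$ if, for all scalars $b_1,\dots,b_m$, we have $\|\sum b_jx_{i_j}\|\to\|\sum b_ju_j\|$ as $i_1\to\infty$ with $i_1<\dots<i_m$. Every normalized basic sequence has a subsequence with a spreading model [BS]. We use three further classical facts (see [LT]).

1. (Bessaga–Pełczyński) In a space with a basis, every normalized weakly null sequence has a subsequence whose distance from some normalized block basis tends to $0$. If the space contains $c_0$ or $\ell_p$, some normalized block basis is equivalent to the corresponding unit vector basis.
2. (James) A sequence equivalent to the unit vector basis of $\ell_1$ has, for every $\varepsilon>0$, a normalized block basis $(1+\varepsilon)$-equivalent to it.
3. (James) A space with an unconditional basis which contains neither $c_0$ nor $\ell_1$ is reflexive.

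Fix integers $n_1<n_2<\cdots$ such that the numbers $\theta_k=1/\log_2(1+n_k)$ satisfy $\sum\theta_k<1/10$.

**Proposition 1.1.** *There is a norm on $c_{00}$ for which $(e_i)$ is normalized, 1-unconditional and 1-subsymmetric, and*
$$\|x\|=\max\{\|x\|_\infty,\|Px\|_{\ell_2}\},\qquad Px=(p_k(x))_{k\ge1},\qquad p_k(x)=\theta_k\sup_{\mathcal E}\sum_{E\in\mathcal E}\|Ex\|,\tag{1.1}$$
*where $\mathcal E$ runs over the $n_k$-families.*

*Proof.* As in [FJ], start with $\|\cdot\|_\infty$ and substitute repeatedly into the right side of (1.1). The resulting norms increase and are invariant under sign changes and spreading. They stay below $\|\cdot\|_{\ell_1}$ because $\sum\theta_k^2<1$. Their limit satisfies (1.1) by monotone convergence. ∎

Let $X$ be the completion. Let $(x_i)$ be a normalized block basis of $(e_i)$ with spreading model $(u_i)$, and put $U=[(u_i)]$.

**Proposition 1.2.** *$U$ contains neither $c_0$ nor $\ell_p$ for $1<p<\infty$.*

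*Proof.* By (1.1), any $n_k$ successive vectors in $X$ satisfy $\|\sum v_s\|\ge\theta_k\sum\|v_s\|$. This inequality passes to blocks of $(u_i)$. Since $\theta_kn_k/n_k^{1/p}\to\infty$ for $1<p\le\infty$, fact 1 gives the result. ∎

**Theorem 1.3** ([OS1]). *$U$ does not contain $\ell_1$. Consequently $X$ is reflexive, and no spreading model of a normalized basic sequence in $X$ contains $c_0$ or $\ell_p$, $1\le p<\infty$.*

*Proof.* Suppose that $U$ contains $\ell_1$. Facts 1 and 2 give a block basis $v_s=\sum_{j\in F_s}b_ju_j$ with $\|v_s\|<1$ and $\|\sum_{s\in A}v_s\|>|A|/2$ for all finite $A\ne\emptyset$. Put $v_s^i=\sum_{j\in F_s}b_jx_{i+j}$. For large $i$ the vector $Pv_s^i$ lies in the unit ball of $\ell_2$. Let $d_s$ be a weak cluster point of $(Pv_s^i)_i$, and let $d$ be a weak cluster point of $(d_s)$.

Choose $K$ so that $\|Qd\|<1/10$, where $Q$ is the projection of $\ell_2$ onto the coordinates $k>K$. Then $\langle Qd_s,Qd\rangle<1/10$ for every $s$. After passing to a subsequence of $(v_s)$, we may therefore assume that
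$$\langle Qd_s,Qd_t\rangle<1/10\qquad(s\neq t).\tag{1.2}$$

Let $N=\max\{n_K,10\}$. Replace $d_1,\dots,d_N$, one at a time, by $Py_1,\dots,Py_N$, where $y_s=v_s^{i_s}$ and $i_1<\dots<i_N$. Each inequality in (1.2) is weakly open in either variable. So we can preserve all those with $s,t\le N$, while taking $i_1$ as large as we wish. For large $i_1$ we have $\|y_s\|\le1$ for all $s$, and $y=\sum_{s\le N}y_s$ has norm greater than $N/2$.

For $k\le K$, (0.1) gives $p_k(y)\le\theta_k(N+n_k)\le2N\theta_k$. For $k>K$ we use $p_k(y)\le\sum_sp_k(y_s)$. Hence
$$\|Py\|_{\ell_2}^2\le4N^2\sum_k\theta_k^2+\Big\|\sum_sQPy_s\Big\|_{\ell_2}^2\le\frac{4N^2}{100}+N+\frac{N^2}{10}<\frac{N^2}4 .$$
Since $\|y\|_\infty\le1$, we get $\|y\|<N/2$, a contradiction.

It follows that no block basis of $(e_i)$ is equivalent to the unit vector basis of $c_0$ or $\ell_1$. So $X$ is reflexive by facts 1 and 3. A normalized basic sequence in $X$ is then weakly null, and by fact 1 its spreading model is also that of a normalized block basis. ∎

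## §2. A basis which is block finitely universal in every block basis

We now come to the main theorem.

**Theorem 2.1** ([OS1]). *There is a 1-unconditional basic sequence $(e_i)$ with the following property. For every block basis $(y_i)$ of $(e_i)$, every finite 1-unconditional basic sequence $(x_i)_{i=1}^n$ and every $\varepsilon>0$, some block basis $(z_i)_{i=1}^n$ of $(y_i)$ is $(1+\varepsilon)$-equivalent to $(x_i)_{i=1}^n$.*

As in [OS1], one family of norms suffices.

**Proposition 2.2.** *Suppose that for all $n,r\in\mathbb N$ and $0<\eta<1$ there is a block basis $(w_{ij})_{i\le n,\,j\le r}$ of $(y_i)$, ordered lexicographically, such that for all scalars $c_{ij}$*
$$(1-\eta)\max_j\sum_i|c_{ij}|\le\Big\|\sum_{i,j}c_{ij}w_{ij}\Big\|\le(1+\eta)\max_j\sum_i|c_{ij}|.\tag{2.1}$$
*Then the conclusion of Theorem 2.1 holds for $(y_i)$.*

*Proof.* By compactness there are norm one functionals $\phi_1,\dots,\phi_r$ on the span of $(x_i)_{i=1}^n$ with $\max_j|\phi_j(x)|\ge(1-\eta)\|x\|$ for all $x$. Put $a_{ij}=|\phi_j(x_i)|$. By 1-unconditionality,
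$$(1-\eta)\Big\|\sum_ib_ix_i\Big\|\le\max_j\sum_i|b_i|a_{ij}\le\Big\|\sum_ib_ix_i\Big\|.$$
The vectors $z_i=\sum_ja_{ij}w_{ij}$ form a block basis of $(y_i)$. By (2.1) it is $(1-\eta)^{-2}$-equivalent to $(x_i)$, and $\eta$ is arbitrary. ∎

Put $f(k)=\log_2(k+3)$, so that $f(k)\ge2$ for all $k\in\mathbb N$.

**Proposition 2.3.** *There are 1-unconditional norms $\|\cdot\|_k$ and $\|\cdot\|_{\ge m}$ on $c_{00}$ $(k,m\in\mathbb N)$, all bounded by $\|\cdot\|_{\ell_1}$, such that*
$$\|x\|_{\ge m}=\max\Big\{\|x\|_\infty,\ \sup_{k\ge m}\|x\|_k\Big\},\tag{2.2}$$
$$\|x\|_k=\frac1{f(k)}\sup\Big\{\sum_{E\in\mathcal E}\|Ex\|_{\ge\min E}\ :\ \mathcal E\text{ is a }k\text{-family}\Big\}.\tag{2.3}$$

*Proof.* Start with $\|\cdot\|_{\ge m}=\|\cdot\|_\infty$ for all $m$, and apply (2.3) and (2.2) alternately. By induction the norms obtained are 1-unconditional, increase from one round to the next, and stay below $\|\cdot\|_{\ell_1}$. Increasing limits commute with suprema and finite sums, so the limit norms satisfy both equations. ∎

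The tail norms $\|\cdot\|_{\ge m}$ decrease with $m$. For the rest of the paper we set
$$\|x\|=\|x\|_{\ge1},$$
and $X$ is the completion of $c_{00}$ in this norm. Then $(e_i)$ is a normalized 1-unconditional basis of $X$. Apart from the shift in $f$, Schlumprecht's norm is obtained by writing $\|Ex\|$ in place of $\|Ex\|_{\ge\min E}$ in (2.3).

Here is the plan. Call $k$ a scale. We find normalized blocks whose norms at all scales beyond some $M$ are very small. If such a block is supported far out, the constraint in (2.3) prevents it from being normed at a small scale as well. It is therefore normed within a bounded window of scales. Blocks normed at the same scale add as in $\ell_1$, while blocks from disjoint windows add as in $\ell_\infty$. This is (2.1).

**Lemma 2.4.** *Let $k\in\mathbb N$, and let $x$ and $x_1<\dots<x_n$ be nonzero vectors in $c_{00}$.*

a) $\|x\|_k\le\|x\|_{\ell_1}/f(k)$.

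b) $\|\sum_ix_i\|_k\le\dfrac{n+k}{f(k)}\max_i\|x_i\|$.

c) *If $m\le\min\operatorname{supp}x$, then* $\|x\|_k\le\dfrac{\|x\|+k\|x\|_{\ge m}}{f(k)}$.

d) $f(nk)\,\|\sum_ix_i\|\ge\sum_i\big(f(k)\|x_i\|_k-\|x_i\|\big)$.

*Proof.* Part a) is immediate from (2.3), and b) follows from (0.1).

Let $R$ be the smallest interval containing $\operatorname{supp}x$. The sum in (2.3) is unchanged if we discard the intervals missing $R$ and cut off the others at $\max R$. After this, at most one interval is not contained in $R$, and it contributes at most $\|x\|$. There are only finitely many $k$-families of subintervals of $R$, so one of them, $\mathcal E(x)$, satisfies
$$f(k)\|x\|_k\le\|x\|+\sum_{E\in\mathcal E(x)}\|Ex\|_{\ge\min E}.$$
This gives c), since $\min E\ge m$ for $E\in\mathcal E(x)$. For d), estimate $\|\sum x_i\|_{nk}$ from below with the $nk$-family $\bigcup_i\mathcal E(x_i)$. ∎

The next lemma is proved after the theorem.

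**Lemma 2.5.** *For every block basis $(y_i)$ of $(e_i)$ and every $\varepsilon>0$ there are $M\in\mathbb N$ and an infinite normalized block basis $W$ of $(y_i)$ such that $\|w\|_{\ge M}\le\varepsilon$ for all $w\in W$.*

*Proof of Theorem 2.1.* Fix $(y_i)$, $n$, $r$ and $0<\eta<1$. We verify (2.1). Put $\delta=\eta/(2r)$ and choose $M_0$ so that
$$\frac{f(k)-1}{f(nk)}\ge1-\delta\qquad(k\ge M_0).\tag{2.4}$$
In particular $1/f(k)\le\delta$ for $k\ge M_0$. Applying Lemma 2.5 $r$ times, choose $M_0<M_1<\dots<M_r$ and normalized block bases $W_1,\dots,W_r$ of $(y_i)$ with
$$\|w\|_{\ge M_j}\le\delta/M_{j-1}\qquad(w\in W_j).\tag{2.5}$$
Discard finitely many terms, so that all these vectors are supported beyond $M_r$.

Let $I_j=(M_{j-1},M_j)$ and $w\in W_j$. For $k\le M_{j-1}$, Lemma 2.4 c) and (2.5) give $\|w\|_k\le(1+\delta)/f(k)<1$. Together with (2.5), this has two consequences. First,
$$\|w\|_k\le2\delta\qquad(k\ge M_0,\ k\notin I_j).\tag{2.6}$$
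Second, $\|w\|_k=1$ for some $k\in I_j$. As $I_j$ is finite, we may pass to a subsequence of $W_j$ on which this $k$ has a constant value $k_j$.

Now pick $w_{ij}\in W_j$ with $w_{11}<\dots<w_{1r}<w_{21}<\dots<w_{nr}$. Let $u=\sum c_{ij}w_{ij}$. By homogeneity and continuity we may assume that $\max_j\sum_i|c_{ij}|=1$ and that no $c_{ij}$ is zero.

For each $j$, unconditionality, Lemma 2.4 d) and (2.4) give
$$\|u\|\ge\Big\|\sum_ic_{ij}w_{ij}\Big\|\ge\frac{f(k_j)-1}{f(nk_j)}\sum_i|c_{ij}|\ge(1-\delta)\sum_i|c_{ij}|.$$
Thus $\|u\|\ge1-\eta$.

For the upper estimate, note that $\|u\|_\infty\le1$. A number $k\ge M_0$ lies in at most one $I_j$, so (2.6) gives
$$\|u\|_k\le1+2r\delta=1+\eta\qquad(k\ge M_0).$$
By (2.5) we have $\|u\|_{\ge M_r}\le r\delta/M_0$, so Lemma 2.4 c) gives
$$\|u\|_k\le\tfrac12(\|u\|+\eta)\qquad(k<M_0).$$
Hence $\|u\|\le\max\{1+\eta,\tfrac12(\|u\|+\eta)\}$, which forces $\|u\|\le1+\eta$. ∎

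It remains to prove Lemma 2.5. We prepare for it in two steps.

**Step 1.** *Every normalized block basis $(x_i)$ of $(e_i)$ has a subsequence $(x_i')$ such that, for some $c>0$ and all finite $A\neq\emptyset$,*
$$\Big\|\sum_{i\in A}x_i'\Big\|\ge c\,\frac{|A|}{f(|A|)}.\tag{2.7}$$

*Proof.* Let $\alpha=\lim_m\limsup_i\|x_i\|_{\ge m}$, and suppose that $\alpha=0$. Lemma 2.4 c), with $m\to\infty$, shows that $\limsup_i\|x_i\|_k\le1/2$ for every $k$. Also $\limsup_i\|x_i\|_{\ge m}<1$ for some $m$. This is impossible, because
$$1=\|x_i\|=\max\Big\{\|x_i\|_{\ge m},\ \max_{k<m}\|x_i\|_k\Big\}.$$

So $c=\alpha/2$ is positive, and for each $m$ infinitely many $i$ satisfy $\|x_i\|_{\ge m}>c$. Choose the subsequence inductively so that $\|x_i'\|_{\ge m_i}>c$, where $m_1=1$ and $m_{i+1}=1+\max\operatorname{supp}x_i'$. Then (2.7) follows from (2.3), with $k=|A|$ and the intervals $[m_i,m_{i+1})$, $i\in A$. ∎

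**Step 2.** *For every $n$, the span of any block basis of $(e_i)$ contains a normalized vector $z$ with $\|z\|_k\le4/f(k)$ for all $k\le n$.*

*Proof.* Normalize the block basis, take $(x_i')$ from Step 1, and set
$$\lambda_s=\sup\Big\{\Big\|\sum_{i\in A}x_i'\Big\|:|A|=n^s\Big\}.$$
Then $\lambda_0=1$, while (2.7) gives $\lambda_s>(n/2)^s$ for large $s$. Hence there are $s\ge1$ and a set $A$ with $|A|=n^s$ and $\|\sum_{i\in A}x_i'\|>(n/2)\lambda_{s-1}$. Let $z$ be the normalization of this sum. Splitting $A$ into $n$ successive parts of equal size writes $z$ as a sum of $n$ successive vectors of norm at most $2/n$. Now apply Lemma 2.4 b). ∎

*Proof of Lemma 2.5.* Applying Step 2 to tails of $(y_i)$, choose a normalized block basis $(z_i)$ of $(y_i)$ with $\|z_i\|_k\le4/f(k)$ for $k\le i$. This property passes to subsequences, so by Step 1 we may assume that $(z_i)$ also satisfies (2.7). Choose $N$ with $cN/f(N)\ge2/\varepsilon$, and then $M$ with $f(M)\ge4N$. Consider the sets
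$$J_i=\{k\ge M:\|z_i\|_k>1/N\}.$$
Each $J_i$ is finite by Lemma 2.4 a), and $J_i\subseteq(i,\infty)$ by the choice of $M$. After passing to a further subsequence, the $J_i$ are therefore pairwise disjoint.

Let $v$ be a sum of $N$ distinct $z_i$. For each $k\ge M$, all but at most one of its terms satisfy $\|z_i\|_k\le1/N$, so $\|v\|_k\le2$. Also $\|v\|_\infty\le1$. Thus $\|v\|_{\ge M}\le2$, whereas $\|v\|\ge2/\varepsilon$ by (2.7). The normalized sums of consecutive groups of $N$ terms of $(z_i)$ form the required $W$. ∎

**Remark 2.6.** The basis constructed in [OS1] happens to be subsymmetric as well. This is not part of Theorem 2.1, and we do not claim it for our basis, since (2.3) refers to the position of $E$.
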